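\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem*{result}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ab}{\mathfrak t}
\newcommand{\con}{\mathfrak{con}}
\newcommand{\Ds}{{\mathscr D}}
\newcommand{\Rb}{{\mathscr K}}
\newcommand{\As}{{\mathscr A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{Toric contact manifolds in action-angle coordinates}
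\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the description of toric contact manifolds of
arbitrary codimension by polytopes in a grassmannian, due to Apostolov,
Calderbank, Gauduchon and Legendre. The uniqueness part of their theorem needs
a correction, which the proof supplies: the manifolds with a given polytope are
classified by the cokernel of a first order operator, and the cohomology group
in the original statement is in general a proper subspace of this cokernel.
\end{abstract}

\maketitle

\section*{Introduction}

A compact toric symplectic manifold can be recovered from a
polytope~\cite{Delzant}, and a toric contact manifold of Reeb type from a
polyhedral cone~\cite{BG,Lerman-toric}. Apostolov, Calderbank, Gauduchon and
Legendre~\cite{ACGL} extended this picture to manifolds $N$ of dimension
$2m+\ell$ carrying a distribution $\Ds$ of any corank $\ell$, invariant under
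an $(m+\ell)$-torus $\T$ with Lie algebra $\ab$. The role of the polytope is
taken by a subset $\Xi$ of the grassmannian $\Gr_\ell(\ab^*)$, the
\emph{grassmannian image} of $N$. Their main theorem asserts, first, that $\Xi$
is Delzant and polyhedral of Reeb type, and second, that the manifolds with
image $\Xi$ are parametrized by $H^1(\Xi,\con^\T(\Ds))$, where $\con^\T(\Ds)$
is the sheaf of invariant contact vector fields. They also show that every such
$\Xi$ occurs.

Our aim is to give an elementary proof of these results. One of them cannot be
proved as it stands, because \emph{the second assertion is false}. On
$\Sph^5\times\Sph^1$ there are two structures with the same image, and with
$H^1(\Xi,\con^\T(\Ds))=0$, of which one is bracket generating on a dense open
set and the other is tangent to a foliation (Example~\ref{e:counter}). The step
that fails is the claim, in the proof of~\cite[Proposition~7]{ACGL}, that
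manifolds with the same image are locally isomorphic. (We have consulted only
the arXiv text of~\cite{ACGL}, and refer to it throughout.) We therefore prove
the first assertion and the existence result in full, and replace the second by
a complete classification, which shows exactly what $H^1$ parametrizes.

The idea is to write the structure down. Let $\g\leq\ab$ be a subalgebra
transverse to $\Ds$, and for $\xi\in\Xi$ let $P_\xi\colon\ab\to\g$ be the
projection along the annihilator of $\xi$. We shall see that $N$ is a quotient
of $\Xi\times\T$, and that $\Ds$ is the kernel of
\[
P\,\d\theta+\beta,
\]
where $\theta$ is the angular coordinate on $\T$ and $\beta$ is an arbitrary
$\g$-valued $1$-form on $\Xi$. The only remaining freedom is to replace
$\theta$ by $\theta+v$ for a function $v\colon\Xi\to\ab$, and this adds to
$\beta$ the $1$-form
\[
\delta v:=P\,\d v.
\]
We thus arrive at the following statement, whose terms are defined in
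\S\ref{s:levi}.

\begin{result}
\textup{(i)} The grassmannian image $\Xi$ of a compact connected toric contact
manifold $(N,\Ds)$ of Reeb type is Delzant and polyhedral of Reeb type. Every
Delzant labelled polyhedral manifold with corners of Reeb type is such an
image.

\textup{(ii)} The isomorphism classes of toric contact manifolds of Reeb type
with grassmannian image $\Xi$ are parametrized, with $(N,\Ds)$ as origin, by
\[
\cM:=\Omega^1(\Xi,\g)\big/\delta\,C^\infty(\Xi,\ab).
\]

\textup{(iii)} The sheaf $\con^\T(\Ds)$ is the kernel of $\delta$, and
$H^1(\Xi,\con^\T(\Ds))$ is the subspace of $\cM$ parametrizing the manifolds
which are isomorphic to $(N,\Ds)$ locally over $\Xi$.
\end{result}

After describing a local model in \S\ref{s:model}, we show in \S\ref{s:slice}
that it applies near every orbit, and deduce the properties of $\Xi$ in
\S\ref{s:convex}. In \S\ref{s:underlying} we identify $N$ as a $\T$-manifold.
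Existence and classification then follow together in \S\ref{s:exists}. The
examples of \S\ref{s:examples} show also that $H^1(\Xi,\con^\T(\Ds))$ can be
nonzero, which answers the question left open in~\cite{ACGL}.

The proof takes place on $N$ itself. It does without the symplectization, the
symplectic slice theorem, Moser's method, Morse--Bott theory and symplectic
reduction, all of which enter in~\cite{ACGL}. Apart from textbook facts, it
uses only the smooth slice theorem and the Whitney--Schwarz theorem on
invariant functions.

Several of the steps are adapted from earlier work. The analysis of stabilizers
is the usual one~\cite{Delzant,LT}. The convexity argument is the
local-to-global principle of Tietze and Nakajima, applied to momentum maps
in~\cite{CDM,BK}; more general convexity theorems covering our situation are
due to Ishida~\cite{Ish} and Ratiu--Zung~\cite{RZ}. The quotient of
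$\Xi\times\T$ is the construction of Davis--Januszkiewicz~\cite{DJ} and
Lerman~\cite{Lerman-cuts}. Its uniqueness is proved by the cocycle argument
of~\cite{HS,LT}, and is a special case of the classification of locally
standard actions by Wiemeler~\cite{Wie} and Karshon--Kuroki~\cite{KK}. We prove
the cases we need directly. To our knowledge, the invariant $[\beta]\in\cM$ and
the examples are new.

\section{Toric contact geometry}

\subsection{Levi pairs and the grassmannian momentum map}\label{s:levi}

We recall the definitions of~\cite{ACGL}. Fix a torus $\T=\ab/2\pi\Lambda$ of
dimension $n=m+\ell$. Let $N$ be a compact connected $(2m+\ell)$-manifold with
an effective $\T$-action, generated by vector fields $K_v$ for $v\in\ab$, and
let $\Ds\leq TN$ be an invariant distribution of rank $2m$. An
\emph{isomorphism} is an equivariant diffeomorphism matching the distributions.

An $\ell$-dimensional subspace $\g\leq\ab$ is \emph{transversal} if the $K_w$,
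$w\in\g$, span a complement $\Rb^\g$ to $\Ds$. There is then a unique
$\g$-valued $1$-form $\eta$ with kernel $\Ds$ and $\eta(K_w)=w$ for $w\in\g$,
and it is $\T$-invariant.

\begin{defn}
A \emph{nondegenerate Levi pair} consists of a transversal $\g$ and a nonzero
$\lambda\in\g^*$ such that $\d\alpha$ is nondegenerate on $\Ds$, where
$\alpha=\lambda\circ\eta$. If one exists, $(N,\Ds)$ is a \emph{toric contact
manifold of Reeb type}. Its \emph{grassmannian momentum map} is
\[
\cE\colon N\to\Gr_\ell(\ab^*),\qquad
\cE_p=\{v\in\ab\mid K_v(p)\in\Ds_p\}^0,
\]
where ${}^0$ denotes the annihilator, and its \emph{grassmannian image} is
$\cE(N)$.
\end{defn}

Let $\Gr^\g$ be the open set of $\xi\in\Gr_\ell(\ab^*)$ with
$\ab=\g\oplus\xi^0$, and let $P_\xi\colon\ab\to\g$ be the corresponding
projection. Thus $\g$ is transversal if and only if $\cE(N)\subseteq\Gr^\g$,
and then
\begin{equation}\label{eq:eta}
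\eta_p(K_v)=P_{\cE_p}v.
\end{equation}
Consider the $m$-dimensional affine space
$\As=\{x\in\ab^*\mid x|_\g=\lambda\}$ and the map $\pi\colon\Gr^\g\to\As$ with
$\pi(\xi)=\lambda\circ P_\xi\in\xi$. The invariant map $\mu=\pi\circ\cE$
satisfies $\ip{\mu,v}=\alpha(K_v)$, so Cartan's formula gives
\begin{equation}\label{eq:cartan}
\iota_{K_v}\d\alpha=-\d\ip{\mu,v}.
\end{equation}
Hence the orbits are isotropic for $\d\alpha$, and $\Rb^\g\leq\ker\d\alpha$.
In particular, $(\g,\lambda)$ is nondegenerate if and only if $\d\alpha$ has
rank at least $2m$ everywhere, and then $\ker\d\alpha=\Rb^\g$.

\begin{defn}\label{d:polyhedral}
Let $\Xi\subseteq\Gr_\ell(\ab^*)$ be a compact $m$-dimensional submanifold with
corners, with facets $\Xi_s$. It is \emph{polyhedral}, and \emph{labelled} by
nonzero vectors $e_s\in\ab$, if $e_s\in\xi^0$ for all $\xi\in\Xi_s$. It is then
\begin{itemize}
\item \emph{Delzant} if the labels of the facets through any one point form
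part of a basis of $\Lambda$;
\item \emph{of Reeb type} if, for some $\g$ and $\lambda\neq0$, it lies in
$\Gr^\g$ and $\pi$ maps it diffeomorphically onto the polytope
$\Delta=\{x\in\As\mid\ip{x,e_s}\geq0\text{ for all }s\}$.
\end{itemize}
\end{defn}

The last condition is worded with a bijection in~\cite[\S3.3]{ACGL}, but is
used there (in \S3.4) as we have stated it.

\subsection{The local model}\label{s:model}

Let $e_1,\ldots,e_n$ be a basis of $\Lambda$, with dual characters
$\chi_j\colon\T\to\Sph^1$. Put $x_j=\ip{x,e_j}$, and suppose the basis is
ordered so that $x_1,\ldots,x_m$ are coordinates on $\As$. For $0\leq k\leq m$
and $U$ open in the cone $C=\{x\in\As\mid x_1,\ldots,x_k\geq0\}$, define
\[
Y_U=\{(x,z)\in U\times\C^n\mid |z_j|^2=2x_j\text{ for }j\leq k,\;
|z_j|=1\text{ for }j>k\},
\]
with $\T$ acting on $z_j$ by $\chi_j$. The functions
$z_1,\ldots,z_n,x_{k+1},\ldots,x_m$ identify $Y_U$ with an open subset of
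$\C^k\times(\Sph^1)^{n-k}\times\R^{m-k}$, and the fibres of $x\colon Y_U\to U$
are the orbits. We write $\theta_j=\arg z_j$, so that
$K_{e_j}=\partial/\partial\theta_j$.

By the theorem of Whitney and Schwarz~\cite{Whitney,Schwarz}, an invariant
smooth function on an invariant open subset of
$\C^k\times(\Sph^1)^{n-k}\times\R^{m-k}$ is a smooth function of
$|z_1|^2,\ldots,|z_k|^2$ and the coordinates on $\R^{m-k}$. On $Y_U$ it is
therefore a smooth function of $x$. We shall also use that a smooth function of
$x$ which vanishes where $x_j=0$ is a smooth multiple of $x_j$.

\begin{lemma}\label{l:model}
\textup{(i)} An equivariant smooth map $\phi\colon Y_U\to Y_U$ preserving $x$
has the form $p\mapsto\gamma(x)\cdot p$ for a unique smooth
$\gamma\colon U\to\T$.

\textup{(ii)} An invariant vector field $X$ on $Y_U$ with $\d x(X)=0$ has the
form $K_{v(x)}$ for a unique smooth $v\colon U\to\ab$.

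\textup{(iii)} An invariant $1$-form on $Y_U$ which vanishes on every $K_v$ is
the pullback of a unique smooth $1$-form on $U$.
\end{lemma}

\begin{proof}
Uniqueness holds because the free orbits are dense. Suppose that a smooth
$f\colon Y_U\to\C$ satisfies $f(t\cdot p)=\chi_j(t)f(p)$. Then $\bar z_jf$ is a
smooth function of $x$, which for $j\leq k$ vanishes where $x_j=0$. It is thus
divisible by $|z_j|^2$, and so $f=g_j(x)z_j$ with $g_j$ smooth.

For (i), take $f=z_j\circ\phi$. Since $\phi$ preserves $|z_j|$, we have
$|g_j|=1$, and we define $\gamma$ by $\chi_j(\gamma)=g_j$. For (ii), take
$f=\d z_j(X)$. Since $X$ kills $|z_j|^2$, $g_j$ is imaginary, and
$v=-i\sum_j g_je_j$. For (iii), the form has no $\d\theta_j$ term with $j>k$,
so it may be written
\[
\sum_{j\leq k}\mathrm{Re}(\bar f_j\,\d z_j)+\sum_{k<j\leq m}c_j\,\d x_j.
\]
By invariance, $c_j=c_j(x)$ and $f_j=g_j(x)z_j$. Evaluation on $K_{e_j}$ shows
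that $g_j$ is real, whence $\mathrm{Re}(\bar f_j\,\d z_j)=g_j\,\d x_j$.
\end{proof}

\section{The grassmannian image}

In this section $(N,\Ds)$ is a toric contact manifold with a nondegenerate Levi
pair $(\g,\lambda)$.

\subsection{Slices}\label{s:slice}

\begin{prop}\label{p:local}
Every $p\in N$ has an invariant neighbourhood which is equivariantly
diffeomorphic to a model $Y_U$, in such a way that $\mu=x$. Here $U$ is convex
and $x_1=\cdots=x_k=0$ at $p$.
\end{prop}

\begin{proof}
Let $H$ be the stabilizer of $p$, with Lie algebra $\h$ of dimension $k$, and
let $W$ be the $H$-invariant complement to the fixed vectors in $T_pN$. As
$\eta$ and $\d\alpha$ are invariant, $\Ds_p=W\oplus\Ds_p^H$ is an orthogonal
sum of symplectic subspaces. The tangent space to the orbit is fixed by $H$,
has dimension $n-k$ and contains $\Rb^\g_p$. It therefore meets $\Ds_p^H$ in an
isotropic subspace of dimension $m-k$, and so $\dim W\leq2k$. Now $H$ acts
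faithfully on $W$, because the action is effective and $N$ is connected.
Diagonalizing this symplectic action embeds $H$ in $(\Sph^1)^{\dim W/2}$.
Comparing dimensions, we find that $H=(\Sph^1)^k$, acting in the standard way
on $W=\C^k$ with its standard symplectic form.

Extend the generators $e_1,\ldots,e_k$ of the circle factors to a basis of
$\Lambda$. Since $\h\cap\g=0$, the remaining vectors can be ordered so that
$x_1,\ldots,x_m$ are coordinates on $\As$. The slice
theorem~\cite[VI.2]{Bredon} identifies a neighbourhood of the orbit with a
neighbourhood of the zero section in its normal bundle
\[
\T\times_H(W\oplus\R^{m-k})=\C^k\times(\Sph^1)^{n-k}\times\R^{m-k}.
\]
Denote the coordinates here by $(w_1,\ldots,w_n,y)$, and put
$r_j=\frac12|w_j|^2$ for $j\leq k$. The components $\mu_j=\ip{\mu,e_j}$ are
smooth functions of $(r,y)$.

For $j\leq k$, $\mu_j=\alpha(K_{e_j})$ vanishes where $w_j=0$, so
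$\mu_j=c_j(r,y)r_j$. Linearizing~\eqref{eq:cartan} at $p$ along $W$ gives
$c_j(0)=1$. Again by~\eqref{eq:cartan}, $\d\ip{\mu,v}$ vanishes at $p$ exactly
when $K_v(p)\in\Rb^\g_p$, that is, when $v\in\g\oplus\h$. So $\d\mu_p$ has rank
$m-k$. As $\d r_j$ and $\d\mu_j$ vanish at $p$ for $j\leq k$, the matrix
$\partial(\mu_{k+1},\ldots,\mu_m)/\partial y$ is invertible at $0$. Hence
\[
(r,y)\mapsto\mu=(c_1r_1,\ldots,c_kr_k,\mu_{k+1},\ldots,\mu_m)
\]
has invertible derivative at $0$, and maps a neighbourhood of $0$ in
$[0,\infty)^k\times\R^{m-k}$ diffeomorphically onto a convex neighbourhood $U$
of $\mu(p)$ in $C$. Set $z_j=\sqrt{c_j}\,w_j$ for $j\leq k$ and $z_j=w_j$ for
$j>k$. Then $(\mu,z)$ is the required map; its inverse is smooth because $y$
and the $c_j$ are smooth functions of $\mu$.
\end{proof}

\subsection{Convexity}\label{s:convex}

\begin{prop}\label{p:image}
The fibres of $\mu$, and of $\cE$, are the orbits. The grassmannian image $\Xi$
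is polyhedral, with a labelling which is Delzant and of Reeb type for
$(\g,\lambda)$. In Proposition~\textup{\ref{p:local}}, $e_1,\ldots,e_k$ are the
labels of the facets through $\cE_p$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:local}, the induced map $\bar\mu\colon N/\T\to\As$ sends
a neighbourhood of each point homeomorphically onto a convex set $U$. Choose a
euclidean metric on $\As$, and measure a path in $N/\T$ by the length of its
image. This makes $N/\T$ a compact connected length space, locally isometric
under $\bar\mu$ to the sets $U$. In such a space any two points are joined by a
shortest path~\cite[\S2.5]{BBI}. The image of this path is locally straight,
hence is a straight segment of the same length. Therefore $\bar\mu$ is an
isometry onto a convex set $\Delta$.

It follows that near each of its points $\Delta$ coincides with one of the
cones $C$, in which it is then contained by convexity. Choose finitely many of
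these neighbourhoods covering $\Delta$. Then $\Delta$ is open and closed in the
intersection of the corresponding cones, and so equals it. Thus $\Delta$ is a
simple $m$-dimensional polytope.

Over the relative interior of a facet $F_s$, the local models show that the
stabilizer is a circle, with a unique primitive generator $e_s$ such that
$\ip{\cdot,e_s}\geq0$ on $\Delta$. This generator is locally constant, hence
constant. In each model, $e_1,\ldots,e_k$ are the vectors $e_s$ for the facets
through $\mu(p)$. So these vectors form part of a basis of $\Lambda$, and the
inequalities $\ip{x,e_s}\geq0$ define $\Delta$.

Finally, $\cE$ is invariant, so $\cE=\sigma\circ\mu$ for a smooth map
$\sigma\colon\Delta\to\Gr^\g$, and $\pi\circ\sigma$ is the identity. Hence
$\sigma$ is an embedding onto $\Xi$ with inverse $\pi$. Since $K_{e_s}$
vanishes over $F_s$, we have $e_s\in\xi^0$ for $\xi\in\sigma(F_s)$.
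\end{proof}

\section{Classification}

Now let $(\Xi,e)$ be any Delzant labelled polyhedral manifold with corners, of
Reeb type for $(\g,\lambda)$. We identify $\Xi$ with the simple polytope
$\Delta$ by means of $\pi$, and write $F_s$ for the facets. Then
\begin{equation}\label{eq:P}
\lambda\circ P_x=x\ \text{ for }x\in\Delta,\qquad
P_xe_s=0\ \text{ for }x\in F_s.
\end{equation}
In particular $e_s\notin\g$, so $\ip{\cdot,e_s}$ is a nonconstant affine
function on $\As$ which vanishes on $F_s$.

\subsection{The underlying torus manifold}\label{s:underlying}

Let $N_\Delta$ be obtained from $\Delta\times\T$ by dividing the fibre over
each $x$ by the subtorus generated by the labels of the facets through $x$. It
is a compact connected Hausdorff space with an effective $\T$-action. Given
$a\in\Delta$, extend the labels $e_1,\ldots,e_k$ of the facets through $a$ to a
basis of $\Lambda$, ordered as in \S\ref{s:model}, and let $U\subseteq\Delta$
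be an open neighbourhood of $a$ meeting no other facet. The functions
\[
z_j=\sqrt{2x_j}\,\chi_j\quad(j\leq k),\qquad z_j=\chi_j\quad(j>k)
\]
identify the part of $N_\Delta$ over $U$ with $Y_U$. We call this a
\emph{chart}.

Two charts $z,z'$ are smoothly compatible near the orbit over any common point
$b$. Indeed, the labels of the facets through $b$ occur in both bases; renumber
so that they are the first $q$ vectors of each. For $j\leq q$, the ratio
$z'_j/z_j$ is a monomial in $\chi_{q+1},\ldots,\chi_n$. For $j>q$, $z'_j$ is
such a monomial times a smooth positive function of $x$. These monomials are
smooth near the orbit, since $\chi_i=z_i/|z_i|$ and $z_i\neq0$ there for $i>q$.
Thus $N_\Delta$ is a smooth $\T$-manifold.

\begin{prop}\label{p:underlying}
Any toric contact manifold $N$ of Reeb type with grassmannian image $\Xi$ is
equivariantly diffeomorphic to $N_\Delta$, by a map taking $\cE$ to the
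projection $x\colon N_\Delta\to\Delta\cong\Xi$.
\end{prop}

\begin{proof}
Choose a nondegenerate Levi pair for $N$, possibly different from
$(\g,\lambda)$. Propositions~\ref{p:local} and~\ref{p:image} give a Delzant
labelling $e'$ of $\Xi$, and identify $\cE\colon N\to\Xi$ locally with models
in which $|z'_j|^2=2x'_j$ for $j\leq k$.

The span of the subspaces $\xi\in\Xi_s$ contains a complement to $\g^0$. It
also contains the differences of points of $F_s$, which span an
$(m-1)$-dimensional subspace of $\g^0$. So this span is the hyperplane $e_s^0$,
and $e'_s=\pm e_s$. Moreover, for $j\leq k$, $x_j$ and $x'_j$ are defining
functions for the same facet of $\Xi$, so their ratio is smooth and positive.
Multiplying $z'_j$ by $(x_j/x'_j)^{1/2}$, and conjugating it if $e'_j=-e_j$,
turns each model into a chart of $N_\Delta$ (up to the order of the basis).

Thus $N$ and $N_\Delta$ are equivariantly diffeomorphic locally over $\Delta$.
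By Lemma~\ref{l:model}(i), the local diffeomorphisms differ on overlaps by
smooth maps to $\T$. These form the cocycle of a principal $\T$-bundle over
$\Delta$, which is trivial because $\Delta$ is convex. The local
diffeomorphisms can therefore be adjusted so that they agree.
\end{proof}

\subsection{Existence and uniqueness}\label{s:exists}

Over the interior of $\Delta$, $N_\Delta$ is a product with $\T$. Let
$\d\theta$ be the $\ab$-valued Maurer--Cartan form of this factor, so that
$\d\theta=\sum_je_j\,\d\theta_j$ in every chart. For
$\beta\in\Omega^1(\Delta,\g)$, define
\[
\eta_\beta=P_x\,\d\theta+\beta.
\]

\begin{prop}\label{p:forms}
The form $\eta_\beta$ extends smoothly to $N_\Delta$. Its kernel $\Ds_\beta$
makes $N_\Delta$ a toric contact manifold with nondegenerate Levi pair
$(\g,\lambda)$ and grassmannian momentum map $x$. Conversely, every toric
contact structure on $N_\Delta$ with grassmannian momentum map $x$ is
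$\Ds_\beta$ for a unique $\beta$.
\end{prop}

\begin{proof}
In a chart, $P_x\,\d\theta=\sum_j(P_xe_j)\,\d\theta_j$. For $j\leq k$, $P_xe_j$
is divisible by $x_j$ by~\eqref{eq:P}, and
$x_j\,\d\theta_j=\frac12\mathrm{Im}(\bar z_j\,\d z_j)$ is smooth. So
$\eta_\beta$ is smooth. It is invariant with $\eta_\beta(K_v)=P_xv$. Hence
$\Ds_\beta$ has rank $2m$, $\g$ is transversal, and the grassmannian momentum
map is $x$.

By~\eqref{eq:P}, $\alpha=\sum_{j=1}^nx_j\,\d\theta_j+\lambda\circ\beta$. On a
$2m$-dimensional submanifold where $z_{m+1},\ldots,z_n$ are constant, we
therefore have
\[
\d\alpha=\sum_{j=1}^m\d x_j\wedge\d\theta_j+\d(\lambda\circ\beta).
\]
The sum is symplectic, since for $j\leq k$ its $j$th term is the area form of
the $z_j$-plane. The last term involves only the $\d x_j$, so it does not
contribute to $(\d\alpha)^m$. Thus $\d\alpha$ has rank at least $2m$, and
$(\g,\lambda)$ is nondegenerate.

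For the converse, $\g$ is transversal because $\Xi\subseteq\Gr^\g$.
By~\eqref{eq:eta}, the associated form $\eta$ agrees with $\eta_0$ on every
$K_v$. Lemma~\ref{l:model}(iii) now gives $\eta=\eta_0+\beta$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Part (i) follows from Propositions~\ref{p:image} and~\ref{p:forms}.

(ii) By Propositions~\ref{p:underlying} and~\ref{p:forms}, the manifolds with
image $\Xi$ are, up to isomorphism, the $(N_\Delta,\Ds_\beta)$. An isomorphism
between two of these preserves the grassmannian momentum map $x$. By
Lemma~\ref{l:model}(i) and the convexity of $\Delta$, it has the form
$\phi_v(p)=\exp(v(x))\cdot p$ with $v\in C^\infty(\Delta,\ab)$. Each such
$\phi_v$ is an equivariant diffeomorphism with $\phi_v^*\d\theta=\d\theta+\d v$,
so
\begin{equation}\label{eq:gauge}
\phi_v^*\eta_\beta=\eta_{\beta+\delta v}.
\end{equation}
Hence $\Ds_\beta$ and $\Ds_{\beta'}$ are isomorphic if and only if
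$\beta'-\beta\in\delta\,C^\infty(\Delta,\ab)$. Writing $\Ds=\Ds_\beta$, we
assign to $\Ds_{\beta'}$ the class $[\beta'-\beta]\in\cM$.

(iii) The sections of $\con^\T(\Ds)$ over $U\subseteq\Delta$ are the invariant
vector fields $X$ on $x^{-1}(U)$ which preserve $\Ds$. For any invariant $X$,
$\cL_X\eta_\beta$ vanishes on $\Rb^\g$, so $X$ preserves $\Ds$ if and only if
$\cL_X\eta_\beta=0$. In that case $X$ kills each $\alpha(K_u)=\ip{x,u}$, so
$X=K_{v(x)}$ by Lemma~\ref{l:model}(ii). By~\eqref{eq:gauge},
$\cL_{K_{v(x)}}\eta_\beta=\delta v$. We thus have an exact sequence of sheaves
\[
0\to\con^\T(\Ds)\to C^\infty(\,\cdot\,,\ab)\xrightarrow{\ \delta\ }\cB\to0,
\]
where $\cB$ is the sheaf of $\g$-valued $1$-forms which are locally in the
image of $\delta$. The middle sheaf is fine, so
\[
H^1(\Xi,\con^\T(\Ds))=\cB(\Xi)\big/\delta\,C^\infty(\Xi,\ab)\leq\cM.
\]
The argument for (ii), applied over small convex open subsets of $\Delta$,
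shows that $\Ds_{\beta'}$ is isomorphic to $\Ds_\beta$ locally over $\Xi$ if
and only if $\beta'-\beta\in\cB(\Xi)$.
\end{proof}

\subsection{Examples}\label{s:examples}

It remains to compare $H^1$ with $\cM$. Let $N=\Sph^5\times\Sph^1$, with the
standard action of $(\Sph^1)^4$, so that $m=\ell=2$. On $\Sph^5\subset\C^3$
write $z_j=\sqrt{x_j}\,e^{i\theta_j}$ for $j=0,1,2$, and let $\theta_3$ be the
angle on $\Sph^1$. The orbit space is a triangle $\Delta$ with coordinates
$x_1,x_2$. Given a smooth function $h$ supported in the interior of $\Delta$,
and $b\in\Omega^1(\Delta)$, let $\Ds$ be the kernel of
\[
\eta=(\eta^1,\eta^2)=\Bigl(\,\sum_{j=0}^2x_j\,\d\theta_j,\;\;
\d\theta_3+h\,(\d\theta_1-\d\theta_0)+b\Bigr).
\]
This is toric of Reeb type, with $\g\cong\R^2$ spanned by $e_0+e_1+e_2$ and
$e_3$, and with $\lambda=(1,0)$. Its grassmannian image does not depend on $b$.
Replacing $v=(v_0,\ldots,v_3)$ by the four arbitrary functions
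$f_1=\sum_{j=0}^2x_jv_j$, $g_1=v_1-v_0$, $g_2=v_2-v_0$ and $f_2=v_3+hg_1$, we
obtain
\begin{equation}\label{eq:example}
\delta v=(\d f_1-g_1\,\d x_1-g_2\,\d x_2,\;\;\d f_2-g_1\,\d h).
\end{equation}

\begin{ex}\label{e:counter}
Take $h=0$. By~\eqref{eq:example}, $(\beta^1,\beta^2)$ is in the image of
$\delta$, whether locally or globally, if and only if $\beta^2$ is closed.
Hence $H^1(\Xi,\con^\T(\Ds))=0$, in agreement with~\cite[Proposition~9]{ACGL},
whereas $\cM\cong\Omega^2(\Delta)$.

The failure of uniqueness can be checked without the Theorem. For $b=0$, $\Ds$
is tangent to the spheres $\theta_3=\text{const}$. For $b=x_1\,\d x_2$, the
forms $\d\eta^1$ and $\d\eta^2=\d x_1\wedge\d x_2$ have ranks $4$ and $2$ on
$\Ds$ over the interior of $\Delta$. They are thus linearly independent, and
$\Ds+[\Ds,\Ds]=TN$ there. No diffeomorphism, equivariant or not, relates the
two distributions.
\end{ex}

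\begin{ex}
Take $h$ equal to $x_1$ on a small open coordinate rectangle $R$ in the
interior of $\Delta$. Choose $\beta^2$ so that $\d\beta^2$ has compact support
in $R$ and nonzero integral. By~\eqref{eq:example}, the equation
$\delta v=(0,\beta^2)$ reduces to
\[
\beta^2=\d f_2-(\partial_1f_1)\,\d h.
\]
Away from the support of $\d\beta^2$, this is locally solvable with $f_1=0$. On
$R$ it amounts to $\d\beta^2=(\partial_1\partial_2f_1)\,\d x_1\wedge\d x_2$,
which is solved by two integrations. A global solution, however, would give
$\int_\Delta\d\beta^2=\int_{\partial\Delta}\d f_2=0$. Therefore
$H^1(\Xi,\con^\T(\Ds))\neq0$.
\end{ex}

\begin{rem}
If $\ell=1$, then $\lambda\circ\delta v=\d\ip{x,v}-\ip{\d x,v}$ is already
arbitrary for those $v$ with $\ip{x,v}=0$. So $\cM=0$, and we recover the
uniqueness theorem of~\cite{BG,Lerman-toric} for Reeb type. On the other hand,
if $\ell m>\ell+m$, then $H^1$ has infinite codimension in $\cM$ for
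\emph{every} $\Xi$. Indeed, at an interior point the $r$-jet of $\delta v$
depends linearly on the $(r+1)$-jet of $v$. The $r$-jets of sections of $\cB$
therefore have codimension at least
\[
\ell m\binom{m+r}{m}-(\ell+m)\binom{m+r+1}{m}
\]
among the $r$-jets of $\g$-valued $1$-forms, and this tends to infinity with
$r$.
\end{rem}

\begin{rem}
The theorem in~\cite{ACGL} might be read as asking only for \emph{some} sheaf
on $\Xi$ whose first cohomology is the set of isomorphism classes. That
statement follows from (ii). If $m=0$, then $\cM=0$. Otherwise, take the
constant sheaf $\cM$ on an open edge $I$ of $\Xi$ and extend it by zero; its
first cohomology is $H^1_c(I,\cM)\cong\cM$. This sheaf has no geometric
meaning. The natural replacement for $\con^\T(\Ds)$ is the two-term complex
$\delta\colon C^\infty(\,\cdot\,,\ab)\to\Omega^1(\,\cdot\,,\g)$, whose first
hypercohomology is $\cM$.
\end{rem}

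\end{document}
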